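\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathrm E}
\DeclareMathOperator{\piv}{piv}

\title{The Independence of Tornado Tabulation Hashing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tornado tabulation, introduced by Bercea, Beretta, Klausen, Houen, and Thorup [FOCS'23], hashes a key of $c$ characters from an alphabet $\Sigma$ using $c+d$ table lookups, where $d$ is the number of derived characters. It is known to be fully random, with high probability, on any one set of $|\Sigma|/2$ keys.

We show that a single random choice of the derived characters works for \emph{all} sets of nearly this size at once. For $d$ between a large constant times $c$ and about $\log u/\log\log u$, where $u=|\Sigma|^c$, the independence of tornado tabulation on the whole universe is $|\Sigma|^{1-\Theta(c/d)}$ with high probability, and its derived keys form a lossless expander. In particular, for fixed $\eps>0$ and large alphabets, the unmodified scheme is $|\Sigma|^{1-\eps}$-independent with $O(c)$ lookups. Double tabulation is known to reach $|\Sigma|^{\Omega(1/c)}$ with that many lookups, and the recursive scheme of Christiani, Pagh, and Thorup [STOC'15] takes $O(c\log c)$ time to reach $|\Sigma|^{1-\eps}$.

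The proof rests on an entropy inequality which shows that each group of derived characters makes the collisions in later groups cheaper to describe.
\end{abstract}

\section{Introduction}

We would like a hash function that is simple to evaluate and can stand in for a fully random function in as many analyses as possible. The most widely used guarantee of this kind is $k$-independence~\cite{WC81}: any $k$ keys receive independent, uniform hash values. When $k$ is large, it gives Chernoff bounds for every expectation, and it withstands an adversary who chooses $k$ keys adaptively. It also requires no new analysis for each application.

Work on tabulation hashing has followed two lines. One builds functions specifically for high independence~\cite{Sie04,Tho13,CPT15}. The other settles for a weaker guarantee in return for a simpler function. Its most refined product is the \emph{tornado tabulation} of Bercea, Beretta, Klausen, Houen, and Thorup~\cite{BBKHT23}. They prove that it is likely to be fully random on a given set of $|\Sigma|/2$ keys, where $|\Sigma|$ is the size of a lookup table. They also prove a version, called local uniformity, for sets selected by their own hash values.

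The two lines differ in the order of the quantifiers. With $d$ derived characters, the failure probability in~\cite{BBKHT23} is $|\Sigma|^{-\Theta(d)}$ for each set, and this is tight. There are about $|\Sigma|^{ck}$ sets of $k$ keys with $c$ characters each, so a union bound gives independence of order $d/c$ only.

In this paper we show that tornado tabulation belongs to both lines. Its independence is $|\Sigma|^{1-\Theta(c/d)}$. Thus $O(c)$ derived characters make it independent on almost as many keys as a table has entries, with no change to the function.

\subsection{Tornado tabulation hashing}

Keys are strings in $\Sigma^c$, where $|\Sigma|\ge 2^8$ is a power of two, and hash values are bit strings from a set $\cR$ with $|\cR|\ge2$. A \emph{simple tabulation} function has one fully random table for each position of its input. It looks up every input character in the corresponding table and returns the xor of the results.

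Tornado tabulation uses independent simple tabulation functions $\widetilde h_j:\Sigma^{c+j-1}\to\Sigma$ for $j=0,\dots,d$, and $\widehat h:\Sigma^{c+d}\to\cR$. The \emph{derived key} $\widetilde x=\widetilde h(x)\in\Sigma^{c+d}$ of $x=x_1\cdots x_c$ is given by
\[
\widetilde x_i=\begin{cases}
x_i & \text{if } i<c,\\
x_c\oplus\widetilde h_0(\widetilde x_1\cdots\widetilde x_{c-1}) & \text{if } i=c,\\
\widetilde h_{i-c}(\widetilde x_1\cdots\widetilde x_{i-1}) & \text{if } i>c,
\end{cases}
\]
and the hash value is $h(x)=\widehat h(\widetilde x)$. The last $d$ characters of $\widetilde x$ are the \emph{derived characters}.

Tables indexed by the same position can be merged, so an evaluation makes $c+d$ lookups. If $d=O(c)$ and keys and hash values fit in a word, this takes $O(c)$ time and $O(c|\Sigma|)$ words of space~\cite{BBKHT23}.

\subsection{Theoretical results}

For a fixed $\widetilde h$, we call $h$ \emph{$k$-independent on $U\subseteq\Sigma^c$} if, over the choice of $\widehat h$, any $k$ or fewer keys of $U$ get independent, uniform values. As in~\cite{Sie04,Tho13,CPT15}, the construction may fail with a small probability, but this risk is taken only once. A good $\widetilde h$ can be kept and reused with any number of fresh functions $\widehat h$. All logarithms are binary.

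\medskip\noindent\textbf{High independence.}
The following is our main result.

\begin{theorem}\label{thm:main}
For every $\delta\in(0,1)$ there is a constant $K$ with the following property. Let $U\subseteq\Sigma^c$ and $n\ge\max\{|U|,|\Sigma|\}$, and let $k$ and $d$ be integers with
\[
2\le k\le\frac{|\Sigma|}{(\log n)^K}\qquad\text{and}\qquad d\ge K\,\frac{\log n}{\log(|\Sigma|/k)} .
\]
Then, with probability at least $1-1/n$ over $\widetilde h$,
\begin{enumerate}[label=(\roman*)]
\item tornado tabulation with $d$ derived characters is $k$-independent on $U$, and
\item every $Z\subseteq U$ with $|Z|\le k$ satisfies $\sum_{j=1}^d|\{\widetilde x_{c+j}: x\in Z\}|\ge(1-\delta)\,d\,|Z|$.
\end{enumerate}
\end{theorem}

Part (ii) says that the derived characters form a lossless expander. With $U=\Sigma^c$ and $k=|\Sigma|^{1-\eps}$, the theorem asks for $d=O(c/\eps)$. The length $c$ of the keys does not otherwise appear in it. For instance, on any input set of size $|\Sigma|^{O(1)}$ and for fixed $\eps$, a constant number of derived characters suffices.

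\medskip\noindent\textbf{Lower bound.}
A counting argument limits what any choice of the tables can achieve.

\begin{theorem}\label{thm:lower}
Let $1\le b\le c$, let $U=\{0\}^{c-b}\times\Sigma^b$, and let $2\le k\le|\Sigma|$. If some choice of $\widetilde h$ makes $h$ $k$-independent on $U$, then $(b+d)\log(9|\Sigma|/k)\ge(b-1)\log|\Sigma|$.
\end{theorem}

For $b\ge2$ and $|\Sigma|^{7/8}\le k\le|\Sigma|/9$, this gives $d\ge\log|U|/(8\log(|\Sigma|/k))$. In that range, the bound on $d$ in Theorem~\ref{thm:main} is therefore tight up to a constant factor. On the whole universe, the two theorems combine as follows.

\begin{corollary}\label{cor:tight}
There is a constant $K$ such that the following holds. Let $c\ge2$, $u=|\Sigma|^c$, and $Kc\le d\le\log u/(K\log\log u)$. With probability at least $1-1/u$, the largest $k$ for which tornado tabulation is $k$-independent on $\Sigma^c$ is $|\Sigma|^{1-\Theta(c/d)}$.
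\end{corollary}

\medskip\noindent\textbf{Concentration and local uniformity.}
Every consequence of $k$-independence now applies to tornado tabulation. We record two that bear on its earlier analyses.

Following~\cite{BBKHT23}, fix a set $U_0\subseteq U$ of query keys. A \emph{selector} decides whether to select $x\in U$ from $x$, $h(x)$, and $h|_{U_0}$, and it always selects the query keys. Its \emph{mass} is $\sum_{x\in U}p_x$, where $p_x$ is the maximum, over all values of $h|_{U_0}$, of the probability that a uniform hash value makes it select $x$.

\begin{corollary}\label{cor:apps}
Fix any $\widetilde h$ that satisfies Theorem~\ref{thm:main}(i), and let $\widehat h$ be random.
\begin{enumerate}[label=(\alph*)]
\item Let $V=\sum_{x\in U}v_x(h(x))$ for functions $v_x:\cR\to[0,1]$, and let $\mu=\E[V]$. For $0<\eta\le1$,
\[
\Pr\bigl[|V-\mu|>\eta\mu\bigr]\le\exp\bigl(-\lfloor\min\{\eta^2\mu/3,\;k/2\}\rfloor\bigr).
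\]
\item For every selector of mass at most $k/12$, the joint distribution of the selected set and its hash values is within total variation distance $2^{-k/2}$ of the one given by a fully random hash function.
\end{enumerate}
\end{corollary}

The two-sided bounds previously known for unrestricted $\mu$ lose a factor exponential in $c$ in the exponent~\cite{HT22,BBKHT23}. Aamand, Bercea, Houen, Klausen, and Thorup~\cite{ABHKT24} obtain the constant $3$ for threshold sampling with $\mu\le|\Sigma|/278$. Part (a) has this constant for every $\mu$.

Local uniformity~\cite{DKRT15,BBKHT23} concerns the hash bits that play no role in the selection. Part (b) also covers the selection itself, and its error is exponentially small once $\widetilde h$ is good. In exchange, it allows a somewhat smaller mass and needs more derived characters.

\medskip\noindent\textbf{Limitations.}
Our results are asymptotic. The constant $K$ from our proof is far too large to say anything about 8-bit or 16-bit characters, so it does not replace the explicit bounds of~\cite{BBKHT23,ABHKT24}. Theorem~\ref{thm:main} also stops a polylogarithmic factor short of $k=|\Sigma|$.

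\subsection{Techniques and relation to double tabulation}

A set of keys with linearly dependent derived keys has many collisions among its derived characters. To rule out all such sets, we need a union bound in which a collision is cheaper to describe than it is unlikely. A collision has probability $1/|\Sigma|$. If the keys use $\ell$ characters in each position, then naming a colliding pair takes $2c\log\ell$ bits. This is why Thorup's analysis of double tabulation~\cite{Tho13} stops at sets of size $|\Sigma|^{\Theta(1/c)}$.

We name keys more cheaply by using the derived characters already exposed. Call a set of keys \emph{narrow} if it uses at most $\ell$ values for each of the first $t$ derived characters. Suppose that narrow sets have at most $|\Sigma|^{w/4}$ keys. Once the values are listed, a key can be named with $(w/4)\log|\Sigma|$ bits. A collision on a \emph{window} of $w$ consecutive derived characters then more than pays for the name. We deduce that a typical window nearly determines the key. A set that stays narrow on the window thus has only $\ell^{O(w)}$ keys. If $\ell$ is a small power of $|\Sigma|$, we can repeat the argument with $w/2$ in place of $w$.

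There are about $\log c$ such rounds, and spending $\Theta(c)$ derived characters on each would be too much. Our main inequality, Lemma~\ref{lem:windows}, shows that a round needs only $O(w+t/w)$ of them. The reason is that a window which leaves much of the key undetermined must have collisions of proportionally high rank. Both terms form geometric series over the rounds, so the total is $O(c)$.

This gives independence $|\Sigma|^{\Omega(1)}$. To go further, we apply the argument to the sum of $m$ keys, where $m$ is a little below the independence already reached. The ratio $|\Sigma|/m$ then plays the part of the alphabet size.

The argument needs the characters that narrow down the keys to index later tables as well, since collisions in those tables pay for listing them. Tornado tabulation has this property. Double and mixed tabulation do not, and we prove nothing new about them.

Several ingredients come from earlier work. Exposing one derived character at a time and taking a union bound over obstructions follows~\cite{BBKHT23}. Alternating between independence and expansion is due to~\cite{CPT15}. Charging a collision to the last character in which two keys differ, as we do in Section~\ref{sec:zero}, is Thorup's method~\cite{Tho13}. Hair and Sahai~\cite{HS26}, for a different construction, also fix the characters involved in collisions before naming the colliding keys. Our passage from rank bounds to entropy bounds was inspired by the use of Brascamp--Lieb inequalities for list recovery by Brakensiek, Chen, Dhar, and Zhang~\cite{BCDZ26}, although we use none of those inequalities.

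\subsection{Relation to earlier highly independent hashing}

Siegel~\cite{Sie04} proved that a $k$-independent function on a universe of size $u$, stored in $s$ cells of the size of a hash value, needs $\Omega(\min\{k,\log(u/k)/\log(s/k)\})$ probes. For $u=|\Sigma|^c$ and space close to $|\Sigma|$, the known word RAM schemes compare as follows. Here $\eps>0$ is fixed and $|\Sigma|$ is large.

\begin{center}
\begin{tabular}{lll}
Scheme & Independence & Time\\\hline
Graph products~\cite{Sie04} & $|\Sigma|^{\Omega(1/c)}$ & $O(c)^c$\\
Double tabulation~\cite{Tho13} & $|\Sigma|^{\Omega(1/c)}$ & $O(c)$\\
Recursive tabulation~\cite{Tho13} & $|\Sigma|^{\Omega(1)}$ & $O(c^{\log c})$\\
Christiani, Pagh, and Thorup~\cite{CPT15} & $|\Sigma|^{1-\eps}$ & $O(c\log c)$\\
Tornado tabulation (Theorem~\ref{thm:main}) & $|\Sigma|^{1-\eps}$ & $O(c)$
\end{tabular}
\end{center}

In this regime, tornado tabulation meets Siegel's bound up to a constant factor. Larsen et al.~\cite{LPPPYZ} match the bound in the cell probe model, where evaluating an expander is free. If $\eps$ tends to zero, our merged table entries grow beyond $O(1)$ words, and our bound $O(c/\eps)$ counts lookups rather than time.

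\subsection{Paper organization}

Section~\ref{sec:prelim} collects notation and basic facts. Section~\ref{sec:stages} reduces Theorem~\ref{thm:main} to the analysis of a single stage. Section~\ref{sec:obs} introduces obstructions and proves the entropy inequality, which Section~\ref{sec:stage} uses to analyze a stage. Corollary~\ref{cor:apps} is proved in Section~\ref{sec:apps}, and Theorem~\ref{thm:lower} and Corollary~\ref{cor:tight} in Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
We write $q=|\Sigma|$ and fix $U$ and $n$ as in Theorem~\ref{thm:main}. All keys are from $U$. \emph{Level} $j$ means position $c+j$ of the derived keys. We write $z_j(x)=\widetilde x_{c+j}$ and $z_j(Z)=\{z_j(x):x\in Z\}$. We use the standard estimates
\[
(N/r)^r\le\binom Nr\le\sum_{i\le r}\binom Ni\le(eN/r)^r\qquad(1\le r\le N).
\]

\paragraph{Linear independence.}
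We regard a string as the set of its (position, character) pairs, which we simply call its characters. We identify sets of characters with vectors over $\mathbb F_2$. A simple tabulation function is then a uniformly random linear map. Hence its value on a vector outside the span of $v_1,\dots,v_r$ is uniform, even given its values on $v_1,\dots,v_r$. In particular, it is fully random on a set of strings exactly when they are linearly independent~\cite{TZ12}.

We expose $\widetilde h_0,\widetilde h_1,\dots$ in this order. The value $z_j(x)$ is $\widetilde h_j$ applied to the prefix of $\widetilde x$ before level $j$. To verify that such prefixes, or their differences, are linearly independent, it suffices to look at some of their positions.

Level $t$ is \emph{$k$-good} if any $k$ or fewer keys have linearly independent prefixes $\widetilde x_1\cdots\widetilde x_{c+t}$. All later levels are then $k$-good too. Level $0$ is always $2$-good, because $x\mapsto\widetilde x_1\cdots\widetilde x_c$ is injective. Theorem~\ref{thm:main}(i) says that level $d$ is $k$-good.

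\paragraph{Entropy.}
We write $H$ for Shannon entropy. If a random bit $\beta$ equals $1$ with probability at most $p$, then
\begin{equation}\label{eq:bit}
H(\beta)\le p\log(1/\xi)+\xi\log e\qquad\text{for every }0<\xi\le1 .
\end{equation}
Indeed, if the probability is $p'$, the entropy is at most $p'\log(e/p')$. This concave function lies below its tangent at $\xi$, and the tangent is nondecreasing.

\paragraph{From independence to expansion.}
The next lemma is the usual union bound for random expanders.

\begin{lemma}\label{lem:expand}
Fix the tables up to a $k$-good level, and suppose $Q=q/k\ge4^{1/\delta}$. Let $I$ be a set of $T\ge8\log n/(\delta\log Q)$ later levels. With probability at least $1-2n^{-3}$, every set $Z$ of at most $k$ keys has $\sum_{j\in I}|z_j(Z)|\ge(1-\delta)T|Z|$.
\end{lemma}

\begin{proof}
Fix $Z$ of size $N\le k$. On each level of $I$, its $N$ values are independent and uniform given the earlier levels. Reveal them one at a time. Each repeats an earlier value of its level with probability at most $1/Q$. So more than $\delta TN$ repetitions occur with probability at most $2^{TN}Q^{-\delta TN}\le Q^{-\delta TN/2}\le n^{-4N}$. Sum over $N\ge1$ and the at most $n^N$ sets of size $N$.
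\end{proof}

\section{Increasing the independence in stages}\label{sec:stages}

We divide the levels into stages. Each stage raises the independence $k$ by a fixed power of the remaining gap $q/k$.

\begin{theorem}\label{thm:stage}
There is a constant $K_0$ with the following property. Fix the tables up to a $k$-good level, where $k\ge2$ and $Q=q/k\ge(\log n)^{K_0}$. Let $G=\lceil Q^{1/400}\rceil$. With probability at least $1-n^{-2}$ over the next $\lfloor K_0\log n/\log Q\rfloor$ levels, the last of them is $kG$-good.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start at level $0$ with $k_0=2$. While $k_i<k$, put $Q_i=q/k_i$ and apply Theorem~\ref{thm:stage} to reach $k_{i+1}=k_i\lceil Q_i^{1/400}\rceil$. This is allowed for $K\ge K_0$, since $Q_i>q/k$.

Each stage at least doubles $k_i$, so there are at most $\log n$ stages. Since $\log Q_{i+1}\le\frac{399}{400}\log Q_i$, the total number of levels used is at most
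\[
K_0\sum_i\frac{\log n}{\log Q_i}\le400K_0\,\frac{\log n}{\log(q/k)}\le\frac{\delta d}2
\]
for large enough $K$. This proves (i). For (ii), apply Lemma~\ref{lem:expand} with $\delta/2$ to the remaining levels, of which there are at least $(1-\delta/2)d$. The total failure probability is at most $n^{-2}\log n+2n^{-3}\le1/n$.
\end{proof}

\paragraph{Parameters of a stage.}
Sections~\ref{sec:obs} and~\ref{sec:stage} prove Theorem~\ref{thm:stage}, with $k$, $Q$, and $G$ as in its statement. By taking $K_0$ large, we may assume that $Q$ and $G$ exceed any absolute constant. Let $b$ be the least power of two with $Q^b\ge n$, so that $b\le2\log n/\log Q$. Put
\[
m=\lceil k/G\rceil,\qquad\ell=mG^{20},\qquad\lambda=\log(e\ell/m)=\log(eG^{20}).
\]
Then
\begin{equation}\label{eq:params}
m\le k\le mG,\qquad(m-1)G<k,\qquad\lambda\le\tfrac1{16}\log Q .
\end{equation}

We renumber the levels so that the given $k$-good level is level $0$. Let
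\[
\chi_t(x)=\{(j,z_j(x)):1\le j\le t\},\qquad\chi_t(Z)=\bigcup_{x\in Z}\chi_t(x).
\]
These sets contain only characters from the current stage. A set $Z$ of keys is \emph{$t$-narrow} if $|z_j(Z)|\le\ell$ for $1\le j\le t$. Let $\Lambda(t)$ be the largest size of a $t$-narrow set.

\section{Obstructions and an entropy inequality}\label{sec:obs}

In this section, $t$ and $w$ are positive integers, the tables up to level $t$ are fixed, and we write $\chi=\chi_t$. We assume that
\begin{enumerate}[label=(A\arabic*)]
\item $t\ge80b$ and $2t^3\le G$;
\item any $k$ or fewer keys $x$ have linearly independent vectors $\chi(x)$;
\item $\Lambda(t)\le mQ^{w/4}$.
\end{enumerate}
Let $g=\lceil2^{36}t/w^2\rceil$. Divide the $gw$ levels after $t$ into \emph{windows} $J_1,\dots,J_g$ of $w$ levels each. For a set $X$ of keys, let $\zeta_a(X)=(z_j(X))_{j\in J_a}$ be its sets of values in window $a$.

\begin{lemma}\label{lem:windows}
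With probability at least $1-n^{-3}$ over the tables of the windows, the following holds for every $t$-narrow set $Z$ with $|Z|\ge m$. If $X$ is a uniformly random $m$-element subset of $Z$, then
\begin{equation}\label{eq:windows}
\frac1g\sum_{a=1}^gH\bigl(X\mid\zeta_a(X)\bigr)\le\frac{mw\lambda}3 .
\end{equation}
\end{lemma}

The entropy in~\eqref{eq:windows} is taken over $X$ alone, with all tables fixed. The proof has one probabilistic step, which shows that certain collections of collisions, called obstructions, must be small. The rest is deterministic.

\subsection{Characterizing and confirming an obstruction}

The span of a set of keys means the span of their vectors $\chi(x)$. An \emph{obstruction} consists of
\begin{itemize}
\item a set $S\subseteq\{1,\dots,t\}\times\Sigma$ of characters,
\item a sequence of $A\ge1$ \emph{anchors} $X_1,\dots,X_A$, each a set of $m$ keys, and
\item a set $F_{i,a}$ of keys, called \emph{partners}, for every anchor $i$ and window $a$.
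\end{itemize}
Its \emph{size} is $r=\sum_{i,a}|F_{i,a}|$. We require the following.
\begin{enumerate}[label=(O\arabic*)]
\item The set $S^+=S\cup\chi(X_1)\cup\dots\cup\chi(X_A)$ has at most $\ell$ characters on each level, and $\chi(y)\subseteq S^+$ for every partner $y$.
\item For all $i$ and $a$, the vectors $\chi(y)$, $y\in F_{i,a}$, are linearly independent modulo the span of $X_1\cup\dots\cup X_i\cup F_{1,a}\cup\dots\cup F_{i-1,a}$.
\item $r\ge A\,(gm+4bm/w)$.
\end{enumerate}
None of this depends on the tables of the windows. Those tables \emph{confirm} the obstruction if $z_j(y)\in z_j(X_i)$ for all $i$ and $a$, all $y\in F_{i,a}$, and all $j\in J_a$.

An anchor is expensive to describe, but it is shared by all windows. Condition (O3) says that on average it brings enough partners to pay for itself.

\begin{lemma}\label{lem:small}
With probability at least $1-n^{-3}$, every confirmed obstruction has size $r\le12(|S|+mt)/w$.
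\end{lemma}

\begin{proof}
Fix an obstruction and a level $j\in J_a$, and condition on all earlier levels. Reveal $z_j$ on the keys of $X_1,F_{1,a},X_2,F_{2,a},\dots$ in this order. By (O2), the value of each partner is uniform given the values revealed before it. It lies in $z_j(X_i)$ with probability at most $m/q\le1/Q$. So the obstruction is confirmed with probability at most $Q^{-wr}$.

Next we count the obstructions with given $r$ and given $s=|S|+mt$.
\begin{itemize}
\item The set $S$ has at most $s$ of the $tq$ characters, and $s\ge mt$. So there are at most $(eq/m)^s\le(eQG)^s\le Q^{2s}$ choices for it.
\item There are at most $r\le2^r$ choices for $A$.
\item By (O3), there are at most $n^{mA}\le Q^{bmA}\le Q^{wr/4}$ choices for the anchors.
\item These choices determine $S^+$. By (O1), the keys $y$ with $\chi(y)\subseteq S^+$ form a $t$-narrow set. The partners are described by $r$ triples $(i,a,y)$ out of at most $Ag\Lambda(t)$. By (A3) and (O3), there are at most $(eAgmQ^{w/4}/r)^r\le(eQ^{w/4})^r$ choices.
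\end{itemize}
Hence one of them is confirmed with probability at most
\[
Q^{2s}(2e)^rQ^{-wr/2}\le Q^{2s-wr/4}.
\]
Summing over $r>12s/w$ gives at most $2Q^{-s}$. Summing over $s\ge t$ then gives at most $4Q^{-t}\le n^{-3}$.
\end{proof}

For the rest of this section, we fix tables for which the conclusion of Lemma~\ref{lem:small} holds, and a $t$-narrow set $Z$ with $|Z|\ge m$.

\subsection{Constructing an obstruction}

Let $S\subseteq\chi(Z)$. For an $m$-element set $X\subseteq Z$ and a window $a$, let $V_a^S(X)$ be the span of the \emph{cell}
\[
\bigl\{y\in Z:\ \chi(y)\subseteq S\cup\chi(X)\text{ and }z_j(y)\in z_j(X)\text{ for all }j\in J_a\bigr\}.
\]
The cell contains $X$. It depends on $X$ only through $\chi(X)\setminus S$ and $\zeta_a(X)$. The next lemma says that, on average over the windows, all these spaces nearly fit into one small space.

\begin{lemma}\label{lem:greedy}
For every $S\subseteq\chi(Z)$ there are subspaces $W_1,\dots,W_g$ with
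\[
\sum_a\dim W_a\le24(|S|+mt)/w
\]
such that, for every $m$-element set $X\subseteq Z$, the numbers $\nu_a(X)=\dim(W_a+V_a^S(X))-\dim W_a$ satisfy
\[
\sum_a\nu_a(X)\le2gm+4bm/w .
\]
\end{lemma}

\begin{proof}
Start with $W_a=\{0\}$ for all $a$. While some $X$ violates the last inequality, make it the next anchor. For each $a$, choose partners from its cell whose vectors form a basis of $W_a+V_a^S(X)$ modulo the sum of $W_a$ and the span of $X$. Then replace $W_a$ by $W_a+V_a^S(X)$. The process ends because the dimensions increase.

If no anchor was chosen, we are done. Otherwise we have a confirmed obstruction, as we now check. Condition (O1) and confirmation follow from the definition of the cells and from $S^+\subseteq\chi(Z)$. Condition (O2) holds because $W_a$ is always the span of the anchors and of the partners for window $a$ chosen so far. An anchor $X$ gets at least $\nu_a(X)-m$ partners in window $a$, and hence more than $gm+4bm/w$ in total. This gives (O3).

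Finally, $\sum_a\dim W_a\le r+Agm\le2r$, and Lemma~\ref{lem:small} bounds $r$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:windows}}

We will describe $X$ through the vector $\sigma(X)=\sum_{x\in X}\chi(x)$, which is the set of characters occurring in an odd number of its keys. We reveal $\sigma(X)$ in blocks, beginning with the rarest characters.

\paragraph{Blocks of characters.}
For $\alpha\in\chi(Z)$, let $p_\alpha$ be the fraction of the keys of $Z$ that contain $\alpha$. Then $\sum_\alpha p_\alpha=t$ and $|\chi(Z)|\le t\ell$. Call $\alpha$ \emph{heavy} if $(m-1)p_\alpha>1/t^2$, and \emph{light} otherwise. There are at most $(m-1)t^3$ heavy characters, and every light character has $p_\alpha\le1/m$.

Put $\rho=2^{25}$ and $\tau_i=\rho^i/\ell$ for $i\ge0$. Let $B_i$ consist of the light characters $\alpha$ for which $i$ is the least index with $p_\alpha\le\tau_i$, and let
\[
S_i=\chi(Z)\setminus(B_0\cup\dots\cup B_{i-1}).
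\]
From now on, $i$ ranges over the indices with $B_i\ne\emptyset$. They satisfy $\tau_i\le\rho/m$, so there are at most $\lambda/25+2\le\lambda/24$ of them, and $\sum_i\tau_i\le2\rho/m$.

Every $\alpha\in S_i$ has $\tau_i\le\rho p_\alpha+1/\ell$. This is clear for $i=0$. For $i\ge1$ we have $p_\alpha>\tau_{i-1}$, because $\alpha$ is either in a block of index at least $i$ or is heavy, and so more frequent than the members of $B_i$. Summing a geometric series for each $\alpha$, we get $\sum_i\tau_i|S_i|\le2(\rho+1)t$. Therefore
\begin{equation}\label{eq:scales}
\sum_i\tau_i\,(|S_i|+mt)\le5\rho t .
\end{equation}
Let $W_{i,a}$ and $\nu_{i,a}$ be given by Lemma~\ref{lem:greedy} for $S=S_i$.

Order $\chi(Z)$ with $B_0$ first, then $B_1$, and so on, with the heavy characters last. The \emph{pivot} of a nonzero vector is its first character. For a subspace $W$, let $\piv(W)$ be the set of pivots of its nonzero vectors. By Gaussian elimination, $|\piv(W)|=\dim W$. Suppose two vectors of $W$ agree outside $S_i$ and on $\piv(W)\cap B_i$. Then they agree on all of $B_i$, since otherwise their difference would have its pivot in $B_i$.

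\medskip
Now fix a window $a$. Given $\zeta_a(X)$, we reveal $X$ in three steps and bound the conditional entropy of each.

\paragraph{Step 1: repeated light characters.}
Reveal the set $\Delta$ of light characters that occur in at least two keys of $X$. Its expected size is at most
\[
\sum_{\alpha\text{ light}}\binom m2p_\alpha^2\le\frac m{2t^2}\sum_\alpha p_\alpha=\frac m{2t}.
\]
Apply~\eqref{eq:bit} with $\xi=m/(2t^2\ell)$ to each of the at most $t\ell$ characters. By (A1), this gives
\[
H(\Delta)\le\frac m{2t}\bigl(\lambda+\log(2t^2)\bigr)\le\frac{m\lambda}t\le\frac{m\lambda}{12}.
\]

\paragraph{Step 2: the blocks.}
Reveal $\sigma(X)\cap B_i$ for increasing $i$. When we come to $B_i$, we know
\[
\chi(X)\setminus S_i=(\sigma(X)\cup\Delta)\setminus S_i .
\]
Together with $\zeta_a(X)$, this determines the space $V=V_a^{S_i}(X)$, which contains $\sigma(X)$. We also know $\sigma(X)$ outside $S_i$. Hence $\sigma(X)\cap B_i$ is determined by its bits on $\piv(W_{i,a}+V)\cap B_i$. These bits are of two kinds.
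\begin{itemize}
\item The characters in $\piv(W_{i,a})\cap B_i$ do not depend on $X$. Each belongs to $\sigma(X)$ with probability at most $m\tau_i$. By~\eqref{eq:bit} with $\xi=m/\ell\le m\tau_i$, its bit has entropy at most $m\tau_i\lambda$.
\item There are at most $\nu_{i,a}(X)$ other characters, and we already know which they are. Each contributes at most one bit.
\end{itemize}
So the conditional entropy of $\sigma(X)\cap B_i$ is at most $m\tau_i\lambda\dim W_{i,a}+\E[\nu_{i,a}(X)]$.

\paragraph{Step 3: the set itself.}
We now know all light characters in $\chi(X)$. If $m=1$, there are no heavy characters, and $X$ is determined by (A2).

Let $m\ge2$. All characters of $X$ lie in a known set of size at most
\[
(m-1)t^3+mt\le2(m-1)t^3\le(m-1)G<k .
\]
By (A2), fewer than $k$ keys have all their characters in this set. The remaining entropy is thus at most $\log\binom km\le m\log(eG)\le m\lambda/12$.

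\paragraph{Summing up.}
We add the three steps by the chain rule and sum over the windows. Lemma~\ref{lem:greedy}, inequality~\eqref{eq:scales}, and $b\le t$ give
\begin{align*}
\sum_aH\bigl(X\mid\zeta_a(X)\bigr)
&\le\frac{gm\lambda}6+\sum_i\left(\frac{24m\lambda}w\,\tau_i\,(|S_i|+mt)+2gm+\frac{4bm}w\right)\\
&\le\frac{gm\lambda}6+\frac{120\rho t\,m\lambda}w+\frac\lambda{24}\left(2gm+\frac{4bm}w\right)
\le\frac{gm\lambda}4+\frac{121\rho t\,m\lambda}w .
\end{align*}
Since $g\ge2^{11}\rho t/w^2$, the last term is at most $gmw\lambda/12$. This proves~\eqref{eq:windows}. \qed

\section{Analysis of a stage}\label{sec:stage}

We now prove Theorem~\ref{thm:stage}. Each step below can fail with a small probability. We continue under the assumption that it does not, and add up the failure probabilities at the end.

\subsection{Shrinking the narrow sets}

Apply Lemma~\ref{lem:expand} with $\delta=1/10$ to the first $80b$ levels. Every nonempty set $Z$ of at most $k$ keys then has $|z_j(Z)|>|Z|/2$ on one of these levels. Some character therefore occurs in exactly one of its keys. This gives (A2) for all $t\ge80b$.

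Starting from $t=80b$, we run one \emph{round} for each $w=4b,2b,\dots,2,1$. A round applies Lemma~\ref{lem:windows} and replaces $t$ by $t'=t+gw\le(1+2^{36}/w)\,t+w$. Over all rounds we have $\sum1/w\le2$ and $\sum w\le8b$. Hence $t\le Cb\le2C\log n$ throughout, for an absolute constant $C$ that does not depend on $K_0$. As $G\ge(\log n)^{K_0/400}$, condition (A1) holds in every round if $K_0$ is large.

We verify (A3) by induction. In the first round, $\Lambda(t)\le n\le Q^b=Q^{w/4}$. Suppose (A3) holds in some round, and let $Z$ be $t'$-narrow with $|Z|\ge m$. Let $X$ be a uniformly random $m$-element subset of $Z$. By~\eqref{eq:windows}, some window has $H(X\mid\zeta_a(X))\le mw\lambda/3$. On each level of that window, $z_j(X)$ consists of at most $m$ out of $\ell$ values, so $H(\zeta_a(X))\le wm\lambda$. It follows that
\[
m\log(|Z|/m)\le\log\binom{|Z|}m=H(X)\le2mw\lambda .
\]
By~\eqref{eq:params}, we get $\Lambda(t')\le mQ^{w/8}$. This is (A3) for the next round.

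\subsection{Keys with many characters in a small set}

Let $I$ be the set of levels added in the last round, where $w=1$, and let $T=|I|\ge80b$. Write $\psi(x)=\{(j,z_j(x)):j\in I\}$ and $\psi(Z)=\bigcup_{x\in Z}\psi(x)$. We apply Lemma~\ref{lem:expand} with $\delta=1/10$ to $I$ as well, and obtain
\begin{equation}\label{eq:Iexp}
|\psi(Z)|\ge0.9\,T|Z|\qquad\text{whenever }|Z|\le k .
\end{equation}
Taking $|Z|=2$ shows that any two keys differ on at least $0.8T$ levels of $I$.

For $S\subseteq I\times\Sigma$, let $Y(S)$ be the set of keys $x$ with $|\psi(x)\cap S|\ge T/2$.

\begin{lemma}\label{lem:closure}
If $|S|\le TkG$, then $|Y(S)|\le3G^{20}|S|/T$.
\end{lemma}

\begin{proof}
First let $|S|<0.4Tk$. Take $Z\subseteq Y(S)$ of size $\min\{|Y(S)|,k\}$. By~\eqref{eq:Iexp}, we have $0.9T|Z|\le|S|+T|Z|/2$, so $|Z|\le2.5|S|/T<k$. Hence $Z=Y(S)$, and the bound follows.

Now let $|S|\ge0.4Tk$. Then $\ell\le kG^{20}\le3G^{20}|S|/T$, so it suffices to show that $|Y(S)|<\ell$. Suppose instead that some $Z\subseteq Y(S)$ has size $\ell$. Such a set is narrow, so~\eqref{eq:windows} from the last round applies to a uniformly random $m$-element subset $X$ of $Z$.

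For $\alpha\in\psi(Z)$, let $p_\alpha$ be the fraction of the keys of $Z$ that contain $\alpha$. Then $\alpha\in\psi(X)$ with probability at most $mp_\alpha$. The $p_\alpha$ sum to $T$, and at least half of this sum comes from $S$. We apply~\eqref{eq:bit} to the indicator of each event $\alpha\in\psi(X)$. For the at most $TkG\le TmG^2$ characters in $S$ we use $\xi=G^{-2}$. For the at most $T\ell=TmG^{20}$ others we use $\xi=G^{-20}$. This gives
\[
\sum_{j\in I}H(z_j(X))\le mT\cdot\frac{2+20}2\log G+2mT\log e\le mT\,(11\log G+3).
\]
Averaging the identity $H(X)=H(z_j(X))+H(X\mid z_j(X))$ over $j\in I$, we obtain
\[
20\,m\log G\le H(X)\le m\,(11\log G+3+\lambda/3)\le m\,(18\log G+4).
\]
This is false for $G>4$.
\end{proof}

\subsection{Excluding linear dependencies}\label{sec:zero}

Fix the tables up to the end of $I$, and let $L$ be the set of the next $13T$ levels. By Lemma~\ref{lem:closure}, a collision on a single level now pays for naming both of its keys.

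\begin{lemma}\label{lem:pairs}
With probability at least $1-n^{-3}$, there is no set $S\subseteq I\times\Sigma$ with $T\le|S|\le TkG$ that admits sets $E_j\subseteq Y(S)\times Y(S)$, $j\in L$, such that
\begin{itemize}
\item $z_j(x)=z_j(y)$ for all $(x,y)\in E_j$,
\item for each $j$, the vectors $\psi(x)+\psi(y)$, $(x,y)\in E_j$, are linearly independent, and
\item $\sum_j|E_j|\ge6|S|$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $s=|S|$ and $v=Tq/s\ge Q/G$. By discarding pairs, we may assume that $\sum_j|E_j|=6s$. For fixed sets $E_j$ satisfying the second condition, the first holds with probability $q^{-6s}$.

There are at most $(ev)^s$ choices for $S$. By Lemma~\ref{lem:closure}, there are then at most $117G^{40}s^2/T$ triples $(j,x,y)$, so there are at most $(54G^{40}s/T)^{6s}$ choices for the sets $E_j$. The probability for a given $s$ is thus at most
\[
(ev)^s\bigl(54G^{40}/v\bigr)^{6s}\le v^{2s}v^{-3s}\le Q^{-s/2},
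\]
where we used $G\le2Q^{1/400}$ and that $Q$ is large. The sum over $s\ge T$ is at most $2Q^{-T/2}\le n^{-3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stage}]
Let $Z$ be a nonempty set of at most $kG$ keys. We show that it has few collisions on the levels of $L$.

Let $\deg(\alpha)$ be the number of keys of $Z$ that contain $\alpha$, and list $\psi(Z)$ as $\alpha_1,\alpha_2,\dots$ by nonincreasing degree. Say that a level $j\in L$ is \emph{charged} to $\alpha$ if there are distinct $x,y\in Z$ with $z_j(x)=z_j(y)$ such that $\alpha$ is the last character of $\psi(x)+\psi(y)$ in this list. Let $f(\alpha)$ be the number of levels charged to $\alpha$.

Order $Z$ by letting $y\prec x$ if the last character of $\psi(x)+\psi(y)$ belongs to $\psi(x)$. This is a total order, since $\psi$ is injective. Exactly $|Z|-|z_j(Z)|$ keys collide on level $j$ with an earlier key. For each such key, $j$ is charged to one of its own characters. Therefore
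\begin{equation}\label{eq:charge}
\sum_{j\in L}\bigl(|Z|-|z_j(Z)|\bigr)\le\sum_i\deg(\alpha_i)f(\alpha_i).
\end{equation}

We claim that $\sum_{i\le s}f(\alpha_i)\le6s$ for every $s\le|\psi(Z)|$. Suppose not, and let $S=\{\alpha_1,\dots,\alpha_s\}$. For each $\alpha\in S$ and each level $j$ charged to $\alpha$, put one witnessing pair into $E_j$. The vectors $\psi(x)+\psi(y)$ of the pairs in $E_j$ have distinct last characters, so they are linearly independent. Each of them is contained in $S$. Since $x$ and $y$ differ on at least $0.8T$ levels of $I$, both keys lie in $Y(S)$, and $s\ge1.6T$. Also $s\le T|Z|\le TkG$. This contradicts Lemma~\ref{lem:pairs} and proves the claim.

The degrees are nonincreasing, so summation by parts bounds the right side of~\eqref{eq:charge} by $6\sum_i\deg(\alpha_i)=6T|Z|$. As $|L|=13T$, some level $j\in L$ has $|z_j(Z)|\ge7|Z|/13>|Z|/2$. On that level, some character occurs in exactly one key of $Z$, so the prefixes of the derived keys of $Z$ up to the end of $L$ do not sum to zero. This holds for every $Z$, so the last level of $L$ is $kG$-good.

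The stage has used at most $14Cb\le28C\log n/\log Q$ levels, which is within the stated bound for large $K_0$. We applied Lemma~\ref{lem:expand} twice, Lemma~\ref{lem:windows} in $\log(4b)+1$ rounds, and Lemma~\ref{lem:pairs} once. The total failure probability is at most $(\log(4b)+6)\,n^{-3}\le n^{-2}$.
\end{proof}

\section{Concentration and local uniformity}\label{sec:apps}

Both parts of Corollary~\ref{cor:apps} follow from $k$-independence by standard arguments.

\begin{proof}[Proof of Corollary~\ref{cor:apps}]
Schmidt, Siegel, and Srinivasan~\cite{SSS95} prove the following for a sum $V$ of $k$-wise independent variables in $[0,1]$ with mean $\mu$, and for $\eta\le1$. The probability that $|V-\mu|>\eta\mu$ is at most $e^{-\lfloor k/2\rfloor}$ if $k\le\lfloor\eta^2\mu e^{-1/3}\rfloor$, and at most $e^{-\lfloor\eta^2\mu/3\rfloor}$ otherwise. This gives (a).

For (b), let $\mu\le k/12$ be the mass of the selector, so that $|U_0|\le\mu$. The values $h|_{U_0}$ are uniform under both hash functions, and we condition on them. The other values are then $\kappa$-wise independent, where $\kappa=k-|U_0|\ge11k/12$.

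An outcome specifies which $i$ keys outside $U_0$ are selected, along with their hash values. Let $i\le\kappa$. The probability of the outcome is $|\cR|^{-i}$ times the conditional probability that no further key is selected. By the Bonferroni inequalities, the latter lies between the truncations of the inclusion--exclusion formula at orders $\kappa-i-1$ and $\kappa-i$. These truncations are the same for both hash functions, and they differ by at most $\mu^{\kappa-i}/(\kappa-i)!$.

For each $i$, the factors $|\cR|^{-i}$ sum to at most $\mu^i/i!$ over the possible outcomes. Under either function, more than $\kappa$ keys outside $U_0$ are selected with probability at most $\mu^\kappa/\kappa!$. The total variation distance is therefore at most
\[
\frac12\left(\sum_{i=0}^\kappa\frac{\mu^\kappa}{i!\,(\kappa-i)!}+\frac{2\mu^\kappa}{\kappa!}\right)\le\frac{(2\mu)^\kappa}{\kappa!}\le\left(\frac{2e}{11}\right)^\kappa\le2^{-k/2}.\qedhere
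\]
\end{proof}

\section{Lower bound for tornado tabulation}\label{sec:lower}

The lower bound is the sphere-packing argument from coding theory.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $m=\lfloor k/2\rfloor\ge k/3$. Any $2m$ or fewer derived keys from $U$ are linearly independent. So distinct $m$-element subsets of $U$ have distinct sums of derived keys. All these sums agree in the first $c-b$ positions. In each of the other $b+d$ positions, a sum is a set of at most $m$ characters. Hence
\[
q^{(b-1)m}\le\binom{q^b}m\le(eq/m)^{m(b+d)}\le(9q/k)^{m(b+d)},
\]
and taking logarithms gives the claim.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
Let $K_1$ be the constant of Theorem~\ref{thm:main} for $\delta=1/2$, and take $K\ge\max\{2K_1,8\}$. The upper limit on $d$ says that $q^{c/d}\ge(\log u)^K$.

Theorem~\ref{thm:main} then applies with $U=\Sigma^c$, $n=u$, and $k=\lfloor q^{1-K_1c/d}\rfloor$. This gives independence $q^{1-O(c/d)}$ with probability at least $1-1/u$.

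Conversely, suppose that $h$ is $k$-independent on $\Sigma^c$ with $2\le k\le q$. Theorem~\ref{thm:lower} with $b=c$ gives
\[
k\le9\,q^{1-(c-1)/(c+d)}\le9\,q^{1-c/(4d)}\le q^{1-c/(8d)} .
\]
This excludes $k=q$, and hence every larger $k$ as well.
\end{proof}

\end{document}
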